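# The Banach–Mazur space of the Argyros–Haydon space is a Hilbert space, and that of the Hilbert space is not an absolute neighborhood retract

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q(X)$ be the space of all Banach spaces isomorphic to $X$, with the Banach–Mazur metric. We prove that $Q(X)$ is homeomorphic to the Hilbert space $\ell_2(\mathfrak c)$ whenever $X$ is infinite-dimensional, has separable dual and has few operators. For the classical infinite-dimensional spaces, $Q(X)$ is not even locally simply connected. For finite-dimensional $X$ it was known that $Q(X)$ is an absolute retract and a manifold off one point.

## 1. Introduction

The subject of this paper is the topology of the *Banach–Mazur space* $Q(X)$ of an infinite-dimensional real Banach space $X$. For an isomorphism $T$ put $\operatorname{dis}T=\log(\|T\|\,\|T^{-1}\|)$, and let $d(V,W)$ be the infimum of $\operatorname{dis}T$ over all isomorphisms $T:V\to W$. The metric space $Q(X)$ consists of the Banach spaces isomorphic to $X$, with spaces at distance zero identified. If $\dim X=n$, this is the Banach–Mazur compactum $Q(n)$. Its structure was described by Ageev, Bogatyi and Fabel [ABF] and by Ageev, Bogatyi and Repovš [ABR] (see also [An2]):

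**Theorem 1.1.** *For $n\ge2$, $Q(n)$ is an absolute extensor, and the complement of its Euclidean point is a Hilbert cube manifold.*

The proof rests on the Löwner ellipsoid, which replaces $GL(n)$ by the compact group $O(n)$. In infinite dimensions there is no such ellipsoid, and isometry groups need not be compact. The earlier results known to us are metric: $Q(X)$ is unbounded for separable infinite-dimensional $X$ [JO], and for some other spaces [G].

Bogatyi and Tuzhilin [BT; Problem 23] recently asked whether the topology of $Q(X)$ determines $X$ up to isomorphism. Duality identifies $Q(X)$ with $Q(X^*)$ for reflexive $X$, so some coincidences must occur. However, we know of no infinite-dimensional $X$ for which the topological type of $Q(X)$, or even its ANE property, has been determined. Here we show that the answer depends on the operators of $X$.

We say that an infinite-dimensional space $X$ has *few operators* if the algebra $L(X)$ of bounded operators contains a two-sided ideal $J$ of codimension one such that, for some $r$, every product of $r$ elements of $J$ is compact.

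**Theorem 1.2.** *If $X$ has few operators and $X^*$ is separable, then $Q(X)$ is homeomorphic to the Hilbert space $\ell_2(\mathfrak c)$ of density continuum.*

The hypothesis holds for the space of Argyros and Haydon [AH], whose dual is isomorphic to $\ell_1$ and on which every operator is a scalar plus a compact operator. It also holds for every infinite-dimensional closed subspace of the separable reflexive space of Argyros and Motakis [AM]. On such a subspace every operator is a scalar plus a strictly singular operator, and any product of three strictly singular operators is compact.

**Corollary 1.3.** *There are continuum many pairwise non-isomorphic Banach spaces whose Banach–Mazur spaces are homeomorphic.*

For the classical spaces both assertions of Theorem 1.1 break down.

**Theorem 1.4.** *Suppose that $X$ contains $c_0$, or has an infinite-dimensional complemented subspace with a symmetric basis. Then some point of $Q(X)$ is the base point of arbitrarily small loops which are not null-homotopic in a fixed neighborhood of that point. In particular, $Q(X)\notin\mathrm{ANE}$.*

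This covers all infinite-dimensional spaces $C(K)$ and $L_p(\mu)$, $1\le p\le\infty$. For $X=\ell_2$ the point in question is not the Euclidean one. There is also a global obstruction:

**Theorem 1.5.** *$Q(c_0\oplus\ell_2)$ is not simply connected.*

The key to Theorem 1.2 is a compactness theorem for almost isometries (Theorem 3.1). Groups of exact isometries of spaces with few operators were studied by Ferenczi and Rosendal [FR]. From the compactness theorem we build a substitute for the Löwner slice, and then follow the scheme of [ABR]: an orbit space theorem gives the extensor property, and a theorem of Toruńczyk identifies the space. Theorems 1.2 and 1.4 do not exhaust all Banach spaces, and we do not decide whether $Q(\ell_2)$ is contractible.

## 2. Preliminary facts and results

A metrizable space is an *absolute (neighborhood) extensor*, AE (ANE), if every map into it from a closed subset of a metrizable space extends over the whole space (over a neighborhood). For metrizable spaces these are the same as absolute (neighborhood) retracts. The ANE property is local, every ANE is locally contractible, and a path-connected ANE with trivial homotopy groups is an AE [Hu]. For a compact group $H$, the classes $H$-AE and $H$-ANE are defined in the same way by means of equivariant maps.

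**Theorem 2.1** ([An1], [An3]). *If $H$ is a compact Lie group and $Z$ is a metrizable $H$-ANE, then $Z/H\in\mathrm{ANE}$.*

**Theorem 2.2** ([T1], [T2]). *A completely metrizable AE $Z$ of weight at most $\mathfrak c$ is homeomorphic to $\ell_2(\mathfrak c)$ if and only if, for every open cover $\omega$, there are maps $f_\alpha:Z\to Z$, $\alpha<\mathfrak c$, which are $\omega$-close to the identity and whose images form a discrete family. Every Banach space of density $\mathfrak c$ is homeomorphic to $\ell_2(\mathfrak c)$.*

The two approximation conditions in Toruńczyk's original formulation follow from the one above by composing with the maps $f_\alpha$.

In this section and the next, $X$ satisfies the hypothesis of Theorem 1.2. Let $\chi:L(X)\to\mathbb R$ be the multiplicative functional with kernel $J$. It has norm one for every equivalent norm on $X$. We note four facts.

$(\alpha)$ *Every compact operator lies in $J$.* If $K$ is compact, then so is $(K-\chi(K)\mathrm{Id})^r$, which forces $\chi(K)=0$.

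$(\beta)$ *Every operator outside $J$ is Fredholm of index zero.* For $S\in J$, all the operators $\mathrm{Id}+tS$ are invertible modulo compact operators.

$(\gamma)$ *$X$ does not contain $c_0$.* If $P$ is a projection, then $P$ or $\mathrm{Id}-P$ lies in $J$ and so has finite rank. By Sobczyk's theorem [LT], a copy of $c_0$ would give a projection with infinite-dimensional range and kernel.

$(\delta)$ *Let $a_i$ be elements of a unital Banach algebra $\mathcal A$ with $\limsup\|a_i\|\le1$ and $\|(a_i-1)^m\|\to0$ for some $m$. Then $\|a_i-1\|\to0$.* The class $a$ of $(a_i)$ in $\ell_\infty(\mathcal A)/c_0(\mathcal A)$ satisfies $(a-1)^m=0$. Hence $a^k=\sum_{j<m}\binom kj(a-1)^j$ is a bounded polynomial in $k$. It is therefore constant, and $a=1$.

No element of $J$ is bounded below, so by $(\beta)$ the space $X$ is not isomorphic to a proper subspace of itself. Index a basic sequence in the space of [AM] by the rationals, and take the closed spans of the vectors with index less than $t$, for $t\in\mathbb R$. These subspaces form a strictly increasing chain, so they are pairwise non-isomorphic. Thus Corollary 1.3 follows from Theorem 1.2.

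**Lemma 2.3.** *There is a bounded biorthogonal system $(x_k,x_k^*)_{k\in\mathbb N}$ in $X\times X^*$ with $\|x_k\|=1$, such that $\|Sx_k\|\to0$ for every $S\in J$.*

*Proof.* Let $R$ be a non-compact product of the largest possible number of elements of $J$; the empty product $\mathrm{Id}$ is allowed. Since $X^*$ is separable, bounded sequences in $X$ have weakly Cauchy subsequences. Taking differences, we find a weakly null sequence $(y_k)$ with $\inf\|Ry_k\|>0$. For $S\in J$ the operator $SR$ is compact, so $\|SRy_k\|\to0$. Let $(x_k)$ be a basic subsequence of $(Ry_k/\|Ry_k\|)$, and extend its coordinate functionals by the Hahn–Banach theorem. ∎

The group $GL(X)$ acts on the convex set of equivalent norms on $X$ by $gN=N\circ g^{-1}$. This action is affine, and it is continuous for the operator norm. It preserves the complete metric
$$\rho(N,M)=\sup_{x\ne0}\Bigl|\log\frac{N(x)}{M(x)}\Bigr|,$$
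whose topology is that of uniform convergence on the unit ball.

Split $\mathbb N$ into infinite sets $\mathbb N_0,\mathbb N_1,\dots$, fix a free ultrafilter containing $\mathbb N_0$, and let $\nu(N)$ be the limit of $N(x_k)$ along it. Put
$$G=\{g\in GL(X):\chi(g)=1\},\qquad \mathcal C=\{N:\nu(N)=1\}.$$
The set $\mathcal C$ is convex and $\rho$-complete, and it is $G$-invariant by Lemma 2.3. Every equivalent norm has a multiple in $\mathcal C$. We write $G_N$ for the stabilizer of $N$ in $G$.

For $N,M\in\mathcal C$ put $\bar\rho(N,M)=\inf_{g\in G}\rho(gN,M)$. Then
$$\bar\rho(N,M)\le d\bigl((X,N),(X,M)\bigr)\le2\bar\rho(N,M).$$
The second inequality is clear. For the first, an isomorphism $(X,N)\to(X,M)$ of distortion $\delta$ is a multiple of some $g\in G$, and $a\cdot gN\le M\le ae^\delta\cdot gN$ for some $a>0$. Applying $\nu$ gives $a\le1\le ae^\delta$, so $\rho(gN,M)\le\delta$.

If the orbits are closed, then $\bar\rho$ is a metric inducing the quotient topology of $\mathcal C/G$. This metric is complete, since a rapidly Cauchy sequence can be lifted to $\mathcal C$ term by term. Hence Theorem 1.2 is reduced to the following statement.

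**Theorem 2.4.** *The $G$-orbits in $\mathcal C$ are closed, and $\mathcal C/G$ is homeomorphic to $\ell_2(\mathfrak c)$.*

## 3. Proof of Theorem 2.4

Since $X$ is separable, $\mathcal C$ has at most $\mathfrak c$ points. In view of Theorem 2.2, it suffices to prove the following three theorems.

**Theorem 3.1.** *Let $N\in\mathcal C$, $T_i\in G$ and $\rho(T_iN,N)\to0$. Then a subsequence of $(T_i)$ converges in the operator norm to an element of $G_N$. Consequently:*

(a) *$G_N$ is compact;*

(b) *for every $\varepsilon>0$ there is $\delta>0$ such that every $g\in G$ with $\rho(gN,N)<\delta$ lies within $\varepsilon$ of $G_N$; and*

(c) *the orbit $GN$ is closed.*

**Theorem 3.2.** *$\mathcal C/G\in\mathrm{AE}$.*

**Theorem 3.3.** *For every open cover $\omega$ of $\mathcal C/G$ there are maps $f_\alpha:\mathcal C/G\to\mathcal C/G$, $\alpha<\mathfrak c$, which are $\omega$-close to the identity and whose images form a discrete family.*

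*Proof of Theorem 3.1.* All norms in this proof are computed with respect to $N$. Call a sequence $(T_i)$ in $G$ *almost isometric* if $\|T_i\|\to1$ and $\|T_i^{-1}\|\to1$. This is the same as $\rho(T_iN,N)\to0$. Applying $(\delta)$ in the Calkin algebra, we get:

(1) Up to a norm-null sequence, every almost isometric sequence has the form $T_i=\mathrm{Id}+K_i$ with $K_i$ compact.

The next lemma adapts an argument used by Megrelishvili [Me] for bounded groups.

**Lemma 3.4.** *If $(T_i)$ is almost isometric, $f\in X^*$ and $T_i^*f\to f$ weak\*, then $\|T_i^*f-f\|\to0$.*

*Proof.* Let $O=\{T^*f:T\in G,\ \|T\|<2,\ \|T^{-1}\|<2\}$ and $\varepsilon>0$. As $X^*$ is separable, there is a weak\* open set $W$ such that $W\cap O$ is nonempty and has diameter less than $\varepsilon$ [NP]. Choose $T$ as in the definition of $O$ with $T^*f\in W$. For large $i$, the point $T^*T_i^*f=(T_iT)^*f$ also lies in $W\cap O$. Hence $\|T_i^*f-f\|\le2\varepsilon$. ∎

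**Lemma 3.5.** *If $(T_i)$ is almost isometric and $T_i^*f\to f$ weak\* for every $f\in X^*$, then $\|T_i-\mathrm{Id}\|\to0$.*

*Proof.* Suppose not. By (1), after passing to a subsequence, we may assume that $T_i=\mathrm{Id}+K_i$ with $K_i$ compact and $\inf\|K_i\|>0$. By Lemma 3.4, $K_i^*\to0$ strongly. Therefore:

(2) $\|KK_i\|\to0$ for every compact operator $K$.

For a finite set $A$ of indices, let $\Pi_A$ be the product of the $T_i$, $i\in A$, in increasing order. The operator $\Pi_A-\mathrm{Id}$ is compact. By (2) we can pass to a subsequence for which $\|T_j\|\le1+2^{-j}$ and $\|(\Pi_A-\mathrm{Id})K_j\|\le2^{-j}$ for all $A\subset\{1,\dots,j-1\}$. From
$$\Pi_{A\cup\{j\}}=\Pi_A+K_j+(\Pi_A-\mathrm{Id})K_j$$
we obtain by induction $\|\Pi_A-\mathrm{Id}-\sum_{i\in A}K_i\|\le1$. Since $\|\Pi_A\|\le e$, the finite sums $\sum_{i\in A}K_i$ are uniformly bounded.

By $(\gamma)$ and the Bessaga–Pełczyński theorem [LT], the series $\sum K_ix$ converges unconditionally for every $x$. In particular $K_i\to0$ strongly, so $\|K_iK\|\to0$ for every compact $K$. Passing to a further subsequence, we arrange that
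$$\|K_iK_j\|+\|K_jK_i\|\le4^{-j}\qquad(i<j).$$

Let $R_0=\sum K_{2i}$ and $R_1=\sum K_{2i+1}$, the sums converging strongly. Then $R_0R_1=\sum_{i,j}K_{2i}K_{2j+1}$ converges absolutely in norm and is compact. So $\chi(R_0)\chi(R_1)=0$, and one of the two operators, call it $R$, lies in $J$.

Let $j\to\infty$ through the indices of the corresponding parity. Then $\|RK_j-K_j^2\|\to0$, and by induction $\|R^rK_j-K_j^{r+1}\|\to0$. But $R^r$ is compact, so (2) gives $\|K_j^{r+1}\|\to0$. By $(\delta)$, $\|K_j\|\to0$, a contradiction. ∎

Give $L(X^*)$ the topology of pointwise weak\* convergence. Its balls are compact and metrizable. Let $\mathcal E$ be the set of all limits of sequences $(T_i^*)$ with $(T_i)$ almost isometric. It is the intersection over $\delta>0$ of the closures of the sets $\{T^*:T\in G,\ \rho(TN,N)\le\delta\}$, so it is compact.

If $s=\lim S_k^*$ and $t=\lim T_i^*$ are in $\mathcal E$, then $st=\lim_k\lim_iS_k^*T_i^*\in\mathcal E$. Thus $\mathcal E$ is a semigroup, and the map $s\mapsto st$ is continuous for each $t$. By Ellis' lemma [E], every nonempty closed subsemigroup of $\mathcal E$ contains an idempotent.

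**Lemma 3.6.** *The identity is the only idempotent in $\mathcal E$.*

*Proof.* Let $p^2=p=\lim T_i^*$, where $T_i=\mathrm{Id}+K_i$ is as in (1). For $f\in X^*$ we have $T_j^*pf\to pf$ weak\*. Hence $\|K_j^*pf\|\to0$ by Lemma 3.4.

For fixed $j$, compactness of $K_j$ gives $K_j^*T_i^*f\to K_j^*pf$ in norm as $i\to\infty$. Since $X^*$ is separable, we can choose $i(j)\ge j$ so that $K_j^*T_{i(j)}^*\to0$ strongly. The sequence
$$U_j=T_{i(j)}T_jT_{i(j)}^{-1}=\mathrm{Id}+T_{i(j)}K_jT_{i(j)}^{-1}$$
is almost isometric, and $U_j^*\to\mathrm{Id}$ strongly. By Lemma 3.5, $\|U_j-\mathrm{Id}\|\to0$. So $\|K_j\|\to0$ and $p=\mathrm{Id}$. ∎

Now let $(T_i)$ be almost isometric, and pass to a subsequence with $T_i^*\to t$. The closed subsemigroup $\mathcal Et$ contains an idempotent. Hence $st=\mathrm{Id}$ for some $s=\lim S_k^*$, with $(S_k)$ almost isometric.

For each $k$ we have $S_k^*T_i^*\to S_k^*t$ as $i\to\infty$, and $S_k^*t\to\mathrm{Id}$ as $k\to\infty$. By metrizability there are numbers $i(k)\ge k$ such that $(T_{i'(k)}S_k)^*\to\mathrm{Id}$ for every choice of $i'(k)\ge i(k)$. Lemma 3.5 then gives
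$$\sup_{i\ge i(k)}\|T_iS_k-\mathrm{Id}\|\to0\qquad(k\to\infty).$$
So $(T_i)$ is a Cauchy sequence, and its limit lies in $G_N$.

Assertions (a) and (b) follow at once. For (c), let $g_iN\to M$. The operators $g_i^{\pm1}$ are uniformly bounded. By (b), $g_i^{-1}g_j$ is arbitrarily close to the compact set $G_N$ when $i$ and $j$ are large. Thus $\{g_j\}$ is totally bounded, and any cluster point $g$ belongs to $G$ and satisfies $gN=M$. ∎

*Proof of Theorem 3.2.* We first construct equivariant maps on $\mathcal C$. Let $\mathcal V$ be the Banach space of pairs $v=(A,q)$, where $A\in L(X)$ and $q$ is a bounded symmetric bilinear form on $X$. The group $G$ acts linearly on $\mathcal V$ by
$$g(A,q)=\bigl(Ag^{-1},\,q(g^{-1}\cdot,g^{-1}\cdot)\bigr).$$
The set $D$ of pairs with $\chi(A)=1$ and $q$ positive semidefinite is closed, convex and invariant. Each $N\in\mathcal C$ defines an equivalent norm on $\mathcal V$,
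$$|v|_N=\sup\{\max(\|Ax\|,|q(x,x)|):N(x)\le1\}.$$
These norms satisfy $|gv|_{gN}=|v|_N$ and $|v|_M\le e^{2\rho(N,M)}|v|_N$.

**Proposition 3.7.** *Let $N_0\in\mathcal C$, and let $v_0\in D$ be fixed by $G_{N_0}$. Then there is a continuous $G$-map $f:\mathcal C\to D$ with $f(N_0)=v_0$.*

*Proof.* We use successive approximations, as in Michael's selection theorem [Mi]. For an equivariant, possibly discontinuous, map $f$ put
$$\operatorname{osc}_Nf=\limsup_{M\to N}|f(M)-f(N)|_N .$$
This quantity is constant on orbits. Let $\operatorname{osc}f$ be its supremum over the domain of $f$. We claim:

(3) For every equivariant $f:\mathcal C\to D$ and every $\varepsilon>0$ there is an equivariant $f':\mathcal C\to D$ with $f'(N_0)=f(N_0)$ and $\operatorname{osc}f'\le\varepsilon$. If $\operatorname{osc}f\le2\varepsilon$, we can also have $|f'(M)-f(M)|_M\le7\varepsilon$ for all $M$.

Fix $N\in\mathcal C$ and put $v=f(N)$, a vector fixed by $G_N$. By (b), choose $\delta>0$ with $e^{2\delta}<2$ such that $\rho(gN,N)<2\delta$ implies $|gv-v|_N\le\varepsilon/4$. Let $B$ be the open $\delta$-ball about $N$. Decreasing $\delta$, we may assume by (c) that $N_0\notin GB$ unless $N\in GN_0$. If $\operatorname{osc}f\le2\varepsilon$, we may also assume that $|f(M)-v|_N\le3\varepsilon$ on $B$.

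In each orbit meeting $B$ choose a point $M\in B$, taking $N$ in its own orbit. Using (a) and Haar measure, put
$$f_N(gM)=g\int_{G_M}hv\,dh\qquad(g\in G).$$
This is a well-defined equivariant map $GB\to D$ with $f_N(N)=v$.

If $gM\in B$ and $h\in G_M$, then $\rho(ghN,N)\le\rho(N,M)+\rho(gM,N)<2\delta$. Hence $|f_N-v|_N\le\varepsilon/4$ on $B$. It follows that $\operatorname{osc}f_N\le\varepsilon$ on $GB$. If $\operatorname{osc}f\le2\varepsilon$, it also follows that $|f_N(M')-f(M')|_{M'}\le7\varepsilon$ for all $M'\in GB$.

Take a locally finite partition of unity $\{\lambda_N\}$ on the metric space $\mathcal C/G$, with supports in the images of the sets $GB$. Then $f'=\sum\lambda_Nf_N$ satisfies (3).

Averaging shows that every stabilizer fixes a point of $D$. So there is an equivariant map $f_0$ with $f_0(N_0)=v_0$. Apply (3) repeatedly with $\varepsilon=2^{-k}$ to obtain maps $f_k$, $k\ge1$. They converge to an equivariant map $f:\mathcal C\to D$ with $|f(M)-f_k(M)|_M\le7\cdot2^{-k}$. Thus $\operatorname{osc}f\le15\cdot2^{-k}$ for every $k$, and $f$ is continuous. ∎

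By Proposition 3.7 we can fix, for the rest of this section, a continuous map $A:\mathcal C\to L(X)$ such that:

(4) $\chi(A(N))=1$ and $A(gN)=A(N)g^{-1}$.

Next we construct the slices. Let $F\subset X$ be a subspace of finite dimension $n$, and let $\pi$ be a projection with kernel $F$. Let $N\mapsto q_N$ be a continuous $G$-map from $\mathcal C$ to the positive semidefinite forms. Denote by $U(F,q)$ the invariant set of those $N$ for which:

(5) $A(N)X+F=X$; and

(6) $q_N$ is positive definite on $E_N=\ker\pi A(N)$.

Under (5), $\dim E_N=n$ by $(\beta)$. Choose an operator $V:X\to F$ that is injective on $E_N$. Then $\pi A(N)+V$ is invertible. So is $\pi A(M)+V$ for $M$ near $N$, and its inverse maps $F$ onto $E_M$. Hence (5) is an open condition, the spaces $E_M$ locally have continuous bases, and $U(F,q)$ is open.

**Lemma 3.8.** *Every compact subset $Z$ of $\mathcal C/G$ lies in $U(F,q)/G$ for some $F$ and $q$.*

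*Proof.* Each $A(N)$ is Fredholm, and (5) is open and invariant. Adding finitely many subspaces, we get one $F$ for which (5) holds over all of $Z$.

The separable space $X$ carries a bounded positive definite form. Given $N$ over $Z$, average this form over $G_N$ and extend the result to a $G$-map by Proposition 3.7. This map satisfies (6) on an invariant neighborhood of $N$. A sum of finitely many such maps satisfies (6) over all of $Z$. ∎

**Proposition 3.9.** *For $U=U(F,q)$, the space $U/G$ is an ANE, and its inclusion into $\mathcal C/G$ is null-homotopic.*

*Proof.* Declare a basis $\phi_1,\dots,\phi_n$ of $F$ to be orthonormal. Let $H\cong O(n)$ be the group of operators that are orthogonal on $F$ and the identity on $\pi X$. Then $H\subset G$.

For $N\in U$ and a $q_N$-orthonormal basis $b_1,\dots,b_n$ of $E_N$, put
$$Tx=\pi A(N)x+\sum_{k=1}^nq_N(x,b_k)\phi_k .$$
This operator is injective and $\chi(T)=1$, so $T\in G$ by $(\beta)$. As the basis varies, $T$ runs through one coset $\Lambda(N)=HT$. By the Gram–Schmidt process, $T\in\Lambda(N)$ can locally be chosen continuously in $N$. Moreover, $\Lambda(gN)=\Lambda(N)g^{-1}$.

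The set $L=\{N\in U:\Lambda(N)=H\}$ plays the role of the Löwner slice. If $N\in U$ and $T\in\Lambda(N)$, then $TN\in L$. If $N\in L$, then $gN\in L$ exactly when $g\in H$. So the natural map $L/H\to U/G$ is a continuous bijection. Its inverse is induced locally by $N\mapsto TN$, and is therefore continuous.

Let $W$ be the set of those $N\in U$ for which the operator $(\mathrm{Id}-\pi)T|_F:F\to F$ is invertible for $T\in\Lambda(N)$. It is open and $H$-invariant, and it contains $L$. By polar decomposition, for $N\in W$ there is exactly one $T_N\in\Lambda(N)$ for which this operator is symmetric and positive definite. The operator $T_N$ depends continuously on $N$. We have $T_{hN}=hT_Nh^{-1}$ for $h\in H$, and $T_N=\mathrm{Id}$ for $N\in L$. Thus $N\mapsto T_NN$ is an $H$-retraction of $W$ onto $L$.

The convex set $\mathcal C$ is an $H$-AE: one extends a map by Dugundji's theorem and averages over $H$. The average of a compact family in $\mathcal C$ does lie in $\mathcal C$, since its members are uniformly equivalent norms and $\nu$ is affine and continuous. Hence $W$ and $L$ are $H$-ANE's, and $U/G\cong L/H$ is an ANE by Theorem 2.1.

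Finally, let $N_0\in\mathcal C$ be $H$-invariant. The formula
$$(N,t)\mapsto(1-t)N+t\,T^{-1}N_0,\qquad T\in\Lambda(N),$$
does not depend on the choice of $T$. It defines a $G$-homotopy $U\times[0,1]\to\mathcal C$ from the inclusion to a map into the orbit of $N_0$. ∎

By Lemma 3.8 and Proposition 3.9, $\mathcal C/G$ is locally an ANE, and each of its compact subsets is contractible in it. This proves Theorem 3.2. ∎

*Proof of Theorem 3.3.* For $j\ge1$ let $Z_j=\ell_\infty(\mathbb N_j)/c_0(\mathbb N_j)$, a Banach space of density $\mathfrak c$. Let $\Theta_j(N)\in Z_j$ be the class of $(N(x_k))_{k\in\mathbb N_j}$. By Lemma 2.3, $\Theta_j$ is $G$-invariant, so it is a continuous map on $\mathcal C/G$.

For a nonnegative $a\in\ell_\infty$ vanishing on $\mathbb N_0$, put
$$N^a(x)=N(x)+\sup_ka_k|x_k^*(A(N)x)| .$$
This norm depends continuously on $(N,a)$, and $(gN)^a=g(N^a)$ by (4). Since $\|A(N)x_k-x_k\|\to0$, we have $N^a(x_k)=N(x_k)+a_k+o(1)$. Hence $N^a\in\mathcal C$, and:

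(7) $\Theta_j(N^a)=\Theta_j(N)+[a|_{\mathbb N_j}]$ and $\rho(N^a,N)\le\kappa(N)\|a\|$.

Here $\kappa(N)=\sup_k\|x_k^*\|\cdot\sup\{\|A(N)x\|:N(x)\le1\}$ is positive, continuous and invariant.

Refining $\omega$, we may assume that $\kappa$ varies by a factor of at most 2 on each member of $\omega$. Put
$$\varepsilon(z)=\tfrac12\min\Bigl\{1,\ \sup_{O\in\omega}\bar\rho\bigl(z,(\mathcal C/G)\setminus O\bigr)\Bigr\},\qquad\eta(z)=\varepsilon(z)/\kappa(z).$$
The function $\varepsilon$ is positive and 1-Lipschitz. Therefore:

(8) If $\bar\rho(z,z')\le\varepsilon(z)$, then $z$ and $z'$ lie in a common member of $\omega$, and $\eta(z')\le4\eta(z)$.

By Theorem 2.2 there are maps $h_{j,\alpha}:Z_j\to Z_j$, $\alpha<\mathfrak c$, within $2^{-j}$ of the identity, whose images form a discrete family for each $j$. By the Bartle–Graves theorem [Mi], the quotient map has a continuous right inverse $s_j:Z_j\to\ell_\infty(\mathbb N_j)$ with $\|s_j(b)\|\le2\|b\|$. The sequences
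$$a_{j,\alpha}(b)=s_j(h_{j,\alpha}(b)-b)+2^{1-j}\mathbf 1_{\mathbb N_j}$$
are supported on $\mathbb N_j$ and take values in $[0,2^{2-j}]$.

Let $\varphi_j:\mathbb R\to[0,1]$ be continuous, equal to 0 on $(-\infty,2^{2-j}]$ and to 1 on $[2^{3-j},\infty)$. For $z=GN$ define
$$a_\alpha(z)=\sum_{j\ge1}\varphi_j(\eta(z))\,a_{j,\alpha}(\Theta_j(z)),\qquad f_\alpha(z)=G\,N^{a_\alpha(z)} .$$
The series converges uniformly, so $f_\alpha$ is continuous. Its terms have disjoint supports, so $\|a_\alpha(z)\|\le\eta(z)$. By (7) and (8), $f_\alpha$ is $\omega$-close to the identity.

Given $z_0$, choose $j$ with $\eta(z_0)>2^{5-j}$. Suppose that $f_\alpha(z)$ lies in the neighborhood $\{\eta>2^{5-j}\}$ of $z_0$. Then $\varphi_j(\eta(z))=1$ by (8), and (7) gives
$$\Theta_j(f_\alpha(z))\in h_{j,\alpha}(Z_j)+2^{1-j}[\mathbf 1_{\mathbb N_j}].$$
As $\alpha$ varies, the sets on the right form a discrete family in $Z_j$. Since $\Theta_j$ is continuous, some neighborhood of $z_0$ meets the image of at most one $f_\alpha$. ∎

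## 4. Proof of Theorems 1.4 and 1.5

Let $Y$ be a Banach space and $T\in GL(Y)$. Denote by $Y_t$ the space $Y$ with the norm $(1-t)\|x\|+t\|Tx\|$. Then $T:Y_1\to Y$ is an isometry, so $\gamma_T(t)=Y_t$, $0\le t\le1$, is a loop in $Q(Y)$. The identity $Y\to Y_t$ has distortion at most $\operatorname{dis}T$, so this loop stays within $\operatorname{dis}T$ of $Y$. Both theorems reduce to the following criterion.

**Proposition 4.1.** *Let $s>0$ and $\Gamma=\{T\in GL(Y):\operatorname{dis}T<4s\}$. Let $\mu:\Gamma\to\mathbb Z$ be a bounded function such that $\mu(ST)=\mu(S)+\mu(T)$ whenever $S,T,ST\in\Gamma$. If $\operatorname{dis}T<s$ and $\mu(T)\ne0$, then $\gamma_T$ is not null-homotopic in the open ball $O\subset Q(Y)$ of radius $s$ about $Y$.*

*Proof.* For each point of $O$ fix a representative $V$ and an isomorphism $A_V:Y\to V$ with $\operatorname{dis}A_V<s$. At the center take $Y$ and $\mathrm{Id}$. For an isomorphism $S:V\to V'$ with $\operatorname{dis}S<2s$, put $c(S)=\mu(A_{V'}^{-1}SA_V)$. Then $c(S'S)=c(S')+c(S)$ whenever $\operatorname{dis}S+\operatorname{dis}S'<2s$.

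Choose an integer $b>\sup|\mu|$ and put $\tau=s/(3b)$. If $R:V\to V$ has $\operatorname{dis}R<3\tau$, then $b\,c(R)=c(R^b)$, and hence $c(R)=0$. So for $d(V,V')<\tau$ the integer $c(V,V')=c(S)$ is the same for all $S:V\to V'$ with $\operatorname{dis}S<\tau$. For the same reason, $c(V,V')+c(V',V'')=c(V,V'')$ when the three distances are less than $\tau$. Summing $c$ over a fine subdivision of a loop therefore gives a homotopy invariant of loops in $O$, which vanishes on constant loops.

We compute it for $\gamma_T$. Take a fine subdivision $0=t_0<\dots<t_n=1$ such that each identity $Y_{t_k}\to Y_{t_{k+1}}$ has distortion less than $\tau/2$. Let $V_k$ be the representative of $Y_{t_k}$. Choose $B_k:Y_{t_k}\to V_k$ with $\operatorname{dis}B_k<\tau/4$, taking $B_0=\mathrm{Id}$ and $B_n=T$. Regarded as operators on $Y$, the maps $C_k=A_{V_k}^{-1}B_k$ belong to $\Gamma$. Thus
$$c(V_k,V_{k+1})=c(B_{k+1}B_k^{-1})=\mu(C_{k+1}C_k^{-1})=\mu(C_{k+1})-\mu(C_k).$$
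The sum of these numbers is $\mu(T)\ne0$. ∎

*Proof of Theorem 1.5.* We use the homomorphism by which Douady [D] showed that $GL(c_0\oplus\ell_2)$ is disconnected. Let $Y=c_0\oplus_\infty\ell_2$, and for $T\in GL(Y)$ let $D_T:\ell_2\to\ell_2$ be its corner.

The difference $D_{ST}-D_SD_T$ factors through $c_0$, with factors of norms at most $\|T\|$ and $\|S\|$. By Grothendieck's theorem [LT; 2.b.7], it is a Hilbert–Schmidt operator of Hilbert–Schmidt norm at most $K_G\|S\|\,\|T\|$. Hence $D_T$ is Fredholm, and $\mu(T)=\operatorname{ind}D_T$ is a homomorphism.

The operator $\mathrm{Id}-D_{T^{-1}}D_T$ is the identity on $\ker D_T$, and $(\mathrm{Id}-D_TD_{T^{-1}})^*$ is the identity on $\ker D_T^*$. So both kernels have dimension at most $K_G^2e^{2\operatorname{dis}T}$. Thus $\mu$ is bounded on $\Gamma$ for every $s$.

For the isomorphism
$$T\bigl((a_1,a_2,\dots),(b_1,b_2,\dots)\bigr)=\bigl((a_2,a_3,\dots),(a_1,b_1,b_2,\dots)\bigr)$$
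we have $\mu(T)=-1$. A null-homotopy of $\gamma_T$ would lie in some ball about $Y$, contrary to Proposition 4.1. ∎

*Proof of Theorem 1.4.* Under either hypothesis, $X$ has an infinite bounded biorthogonal system $(e_i,e_i^*)$ for which the operators
$$P_\sigma x=x+\sum_ie_i^*(x)(e_{\sigma i}-e_i),$$
with $\sigma$ a finitely supported permutation, form a bounded group. For a copy of $c_0$, extend the coordinate functionals by the Hahn–Banach theorem. For a complemented subspace, compose them with the projection.

Setting two of the vectors aside, we write $X=X_0\oplus\mathbb R^2$, with the remaining $e_i$ in $X_0$ and the remaining $e_i^*$ vanishing on $\mathbb R^2$. Choose a bounded, convex, symmetric neighborhood $B_0$ of zero in $X_0$ which is invariant under all $P_\sigma$ and on which $|e_i^*|\le1/2$ for all $i$. We shall encode a graph in the norm by attaching vertices to the unit ball, a device that goes back to Bellenot [B].

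Fix a Lipschitz function $h:\mathbb R/\mathbb Z\to[5/4,3/2]$ that is preserved by no nontrivial isometry of the circle. By compactness there is $\theta>0$ such that:

(9) Every isometry $g$ of $\mathbb R/\mathbb Z$ with $\|h\circ g-h\|_\infty\le\theta$ is a rotation by less than $1/4$.

Choose $0<\eta\le10^{-4}$ with $46\eta\le\theta/2$, and $m_0\ge5$ with $\operatorname{Lip}(h)/m_0\le\theta/2$. Index the vectors $e_i$ by the vertices of a disjoint union of cycles $\mathbb Z_m$, one for each $m\ge m_0$. Give the edge $\{k,k+1\}$ of $\mathbb Z_m$ the label $h(k/m)$. Let $\ell_{ij}$ be the label of $\{i,j\}$ if this is an edge, and put $\ell_{ij}=2$ for all other pairs $i\ne j$. Define
$$\begin{aligned}
B_1&=\overline{\operatorname{conv}}\bigl(B_0\cup\{(\pm e_i\pm e_j)/\ell_{ij}:\{i,j\}\text{ an edge}\}\bigr),\\
B_2&=\{(x,w)\in X_0\oplus\mathbb R^2:p(x)^2+|w|^2\le1\},\\
B&=\overline{\operatorname{conv}}\bigl(B_2\cup\{\pm e_i\}_i\bigr),
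\end{aligned}$$
where $p$ is the gauge of $B_1$ and $|w|$ is the Euclidean norm. Let $Y$ be the space $X$ with unit ball $B$. From now on all norms are those of $Y$.

We have $|e_i^*|\le4/5$ on $B_2$, so $\|e_i\|=\|e_i^*\|=1$. Evaluating on the generators of $B$, we find $\|e_i^*\pm e_j^*\|=2/\ell_{ij}$ for $i\neq j$. Hence:

(10) $\|e_i\pm e_j\|=\ell_{ij}$ for $i\ne j$.

(11) If $\lambda>0$ and $\|x\|\le\lambda$, then $\|x-\lambda e_i\|\le10(\lambda-e_i^*(x))$.

For (11) it suffices, by homogeneity and convexity, to take $\lambda=1$ and $x$ a generator of $B$. If $x\ne e_i$, the left side is at most 2 and the right side is at least 2.

**Lemma 4.2.** *If $\|T\|,\|T^{-1}\|\le1+\eta$, then each $Te_i$ lies within $22\eta$ of some vector $\pm e_j$.*

*Proof.* Put $\lambda=1+\eta$ and $f=e_i^*\circ T^{-1}$. Applying (11) to $T^{-1}b$, we get
$$\|b-\lambda Te_i\|\le10\lambda(\lambda-f(b))\qquad(b\in B).$$
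Since $Te_i/\lambda\in B$ and $f(Te_i/\lambda)>1-\eta$, some generator $b$ of $B$ has $f(b)>1-\eta$. For this generator, $\|b-\lambda Te_i\|\le20\lambda\eta$.

Suppose that $b=(x,w)\in B_2$. Choose a unit vector $v\in\mathbb R^2$ orthogonal to $w$ with $f(v)\ge0$. The point $b'=(b+\sqrt\eta\,v)/\sqrt\lambda$ lies in $B_2$, and $f(b')\ge1-2\eta$. So $\|b'-\lambda Te_i\|\le30\lambda\eta$, and $\|b-b'\|\le50\lambda\eta$.

On the other hand, the coordinate along $v$ is a functional of norm at most one, so $\|b-b'\|\ge\sqrt{\eta/\lambda}$. The two estimates are incompatible for $\eta\le10^{-4}$. Hence $b=\pm e_j$ for some $j$, and $\|b-Te_i\|\le21\lambda\eta\le22\eta$. ∎

Let $\Gamma=\{T\in GL(Y):\operatorname{dis}T<\eta\}$. A positive multiple of each $T\in\Gamma$ satisfies the hypothesis of Lemma 4.2. This defines a map $\sigma_T:i\mapsto j$, where $j$ is the unique index maximizing $|e_j^*(Te_i)|$. By the lemma, $\sigma_{ST}=\sigma_S\sigma_T$ whenever $S,T,ST\in\Gamma$. In particular, $\sigma_T$ is a bijection.

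By (10) and Lemma 4.2,
$$|\ell_{\sigma_Ti,\sigma_Tj}-\ell_{ij}|\le46\eta .$$
So $\sigma_T$ is an automorphism of the graph. The cycles have different lengths, so it maps each of them to itself.

On the edges of $\mathbb Z_m$, identified with the points $k/m$, the map $\sigma_T$ acts as an isometry $g$ of the circle with
$$\|h\circ g-h\|_\infty\le46\eta+\operatorname{Lip}(h)/m\le\theta .$$
By (9), $\sigma_T$ rotates $\mathbb Z_m$ by an integer $\mu_m(T)$ with $|\mu_m(T)|<m/4$. If $S,T,ST\in\Gamma$, then $\mu_m(ST)-\mu_m(S)-\mu_m(T)$ is divisible by $m$ and has absolute value less than $3m/4$. It is therefore zero. Thus $\mu_m$ satisfies the hypothesis of Proposition 4.1 with $s=\eta/4$.

Finally, let $T_m=P_\sigma$, where $\sigma$ rotates $\mathbb Z_m$ by one step and fixes all other vertices. This operator preserves $B_0$ and the set $\{\pm e_i\}$, and it is the identity on $\mathbb R^2$. The rotation changes each label by at most $\operatorname{Lip}(h)/m$, so $\|T_m^{\pm1}\|\le1+\operatorname{Lip}(h)/m$.

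Hence $\operatorname{dis}T_m\to0$, while $\mu_m(T_m)=1$ for large $m$. The loops $\gamma_{T_m}$ shrink to the point $Y$. By Proposition 4.1, for large $m$ they are not null-homotopic in the ball of radius $\eta/4$ about $Y$. By (10) the parallelogram law fails in $Y$, so $Y$ is not the Euclidean point when $X=\ell_2$. ∎
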